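\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\ts}{t_{\mathfrak s}}
\newcommand{\Ms}{\mathscr M_{\mathfrak s}}
\newcommand{\Mp}{\mathscr M_{\mathfrak p}}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Optimal Size of Markov Chain Abstractions]{The Optimal Size of Markov Chain Abstractions of Continuous-Space Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuous-Space Markov Processes, Formal Abstractions, Trace Distance, Hidden Markov Models, Probabilistic Invariance, Lower Bounds}

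\begin{abstract}
This work determines how many states a finite Markov chain needs in order to reproduce the linear-time behaviour of a labelled Markov process over a general state space.
For precision $\varepsilon$, horizon $N$ and dimension $d$, the standard guarantees for abstractions based on partitions call for order $(N/\varepsilon)^d$ states.
We show that $\exp(O(\sqrt{\log(N/\varepsilon)}))$ states suffice, with the error measured in total variation over traces, as soon as the transition density is bounded.
Neither continuity nor mixing is required, and the state space enters only through the bound on the density.
The order of the exponent is optimal.
For $q$ labels and densities on $[0,1]^d$ that are bounded above and below and have $r$ bounded derivatives, we obtain the exact asymptotics of the worst-case size $n^*$, namely
$\log n^*\sim\big(\frac{d}{d+2r}\log q\,\log(N/\varepsilon^2)\big)^{1/2}$.
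Abstractions of subpolynomial size can be computed in randomised polynomial time.
The results are applied to probabilistic invariance, where $O(\log^3(N/\varepsilon))$ states suffice, and to $\omega$-regular specifications over an unbounded horizon.
They are compared with averaging over a partition, which can need order $\varepsilon^{-d/2}$ cells however the partition is chosen.
\end{abstract}

\maketitle

\section{Introduction}

Probabilistic model checkers operate on finite Markov chains, whereas many models of interest evolve over uncountable spaces.
Formal abstraction replaces such a model by a finite chain and certifies the error.
The cost of every later step, such as composition with other components or with the automaton of a specification, depends on the number of abstract states.
The growth of this number is the main obstacle to the use of the method \cite{LSAZ22}, and it is natural to ask how many states are really necessary.

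Finite approximants exist in great generality \cite{DGJP03,CDPP14,KM17}, and a subsampled process with transition densities has an exact latent representation with countably many states \cite{KM02}.
Explicit errors are derived in \cite{AKLP10} for Lipschitz densities by partitioning the state space.
They are refined by adaptive gridding in \cite{SA13} and extended to all bounded linear-time properties in \cite{TA13}.
For precision $\varepsilon$ over $N$ steps in dimension $d$, these bounds lead to order $(N/\varepsilon)^d$ states.
Esmaeil Zadeh Soudjani and Abate \cite{SA15}, whose article is the starting point of this work, use an abstraction by averaging to approximate the state density in time.
They lower the exponent of $1/\varepsilon$ to $d/h$ by interpolation of order $h$, although the resulting matrices need not be stochastic.

Other approaches avoid fine grids.
Sampling the states at random, as proposed by Rust \cite{Rust97}, gives a size polynomial in $N/\varepsilon$ with an exponent independent of $d$.
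Abstractions whose states record recent labels are studied in \cite{BDLMJ25}.
For densities of finite smoothness, the general bounds known to us are at best polynomial in $N/\varepsilon$.
Lower bounds on the size of abstractions have been obtained in \cite{DG25} for deterministic systems, under a different notion of accuracy.

In this work we show that the necessary size is smaller than every power of $N/\varepsilon$, and we determine it.
Let $q\ge2$ be the number of labels.
\begin{enumerate}
\item Every process with transition density at most $M$ has an abstraction with
$M^2\exp\big(O(\sqrt{\log(MN/\varepsilon)})\big)$ states, for fixed $q$, whose trace distribution is within $\varepsilon$ in total variation (Corollary~\ref{cor:size}).
The abstraction is an ordinary time-homogeneous Markov chain and does not depend on the specification.
\item For densities on $[0,1]^d$ that are also bounded below and have $r\ge0$ bounded derivatives, the worst-case size satisfies (Theorem~\ref{thm:sharp})
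\[
\log n^*(N,\varepsilon)=(1+o(1))\sqrt{\frac{d}{d+2r}\,\log q\;\log\frac{N}{\varepsilon^2}}\,.
\]
The lower bound applies to all finite Markov chains, however they are constructed.
\end{enumerate}

The proofs rest on an estimate for products of the transition operators attached to the labels: all products of length $\ell$ map into a common space of dimension about $q^\ell$, up to an error of about $q^{-\ell^2/4}$.
Decay of a similar type occurs in the compression of quantum dynamics \cite{MKVK26}, where the approximant need not have nonnegative entries.
We turn the estimate into a Markov chain in two ways.
The first uses positive quadrature, in the spirit of recombination \cite{LL12} and of its combination with spectral decay in \cite{HOL22}.
The second is a quantitative form of Heller's description of hidden Markov models by invariant polyhedral cones \cite{Heller65}.
The lower bound starts from the classical fact that the rank of a Hankel matrix is at most the number of states \cite{Gilbert59,BPP19}.

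Section~\ref{sec:prelim} presents the models and the assumptions, and Section~\ref{sec:flag} contains the estimate for products.
Sections~\ref{sec:quad} and~\ref{sec:poly} develop the two abstractions.
Section~\ref{sec:lower} establishes optimality.
Section~\ref{sec:appl} treats invariance and $\omega$-regular specifications, and compares the results with partitioning.
All proofs are collected in Appendix~\ref{app:proofs}.

We write $|w|$ for the length of a word, $\emptyset$ for the empty word, $\one_A$ for the indicator of a set $A$, and $\one$ for the constant function. Logarithms without a subscript are natural.

\section{Models, Assumptions, and Objectives}\label{sec:prelim}

A labelled Markov process $\Ms$ consists of a standard Borel space $\cS$, an initial probability measure $\pi_0$, a transition kernel, and a measurable labelling $L:\cS\to\Sigma$ with $|\Sigma|=q$.
We put $\cS_a=L^{-1}(a)$.
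The kernel has the form $\ts(\bar s|s)\mu(d\bar s)$, where $\mu$ is a probability measure and $\ts$ is jointly measurable.
It may be sub-stochastic: with the missing probability the process stops, and from then on it shows an additional symbol $\bot$.
The \emph{trace} of the process is the sequence $L(s(0)),L(s(1)),\ldots$

A Markov chain $\Mp$ of size $n$ is a process of this kind with $n$ states.
In particular it is time-homogeneous and each of its states carries one label.
Probabilities and expectations for $\Mp$ are marked with a hat.
We measure the error of an abstraction by
\[
\dist_N(\Ms,\Mp)=\sup_E|\mathbb P(E)-\hat{\mathbb P}(E)|,
\]
where $E$ ranges over the events determined by the trace at times $0,\ldots,N$.
This is the largest error over all linear-time properties with horizon $N$.
Our objective is to find the least size $n(\Ms,N,\varepsilon)$ of a chain with $\dist_N\le\varepsilon$, for $N\ge1$ and $0<\varepsilon<1$.

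\begin{exa}\label{ex:run}
As a running example, take
\[
s(t+1)=f(s(t))+w(t),
\]
where $f$ is measurable and the $w(t)\in\mathbb R^d$ are independent with a bounded density $\phi$.
The process is stopped when it leaves a bounded Borel set $\cS$ of positive volume, such as the truncated state space of \cite{SA15}.
With $\mu$ the normalised Lebesgue measure on $\cS$, we have $\ts(\bar s|s)=\operatorname{vol}(\cS)\,\phi(\bar s-f(s))$. \qed
\end{exa}

Each statement specifies which of the following assumptions it uses. Throughout, $M\ge1$.

\begin{asm}\label{asm:bdd}
For all $s,\bar s\in\cS$ we have $0\le\ts(\bar s|s)\le M$.
\end{asm}

\begin{asm}\label{asm:pos}
The kernel is stochastic, and $1/M\le\ts(\bar s|s)\le M$ for all $s,\bar s\in\cS$.
\end{asm}

\begin{asm}\label{asm:smooth}
The state space is $[0,1]^d$ and $\mu$ is the Lebesgue measure.
For every $s$, the function $\ts(\cdot|s)$ has continuous partial derivatives of orders $1,\ldots,r$, all bounded by $M$ in absolute value.
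For $r=0$ no regularity is imposed.
\end{asm}

No assumption is made on $\pi_0$ or on the shape of the sets $\cS_a$.
For $r=1$ the upper bounds use only Lipschitz continuity in $\bar s$, which is the regularity required of the kernel in \cite{SA15}.

\section{Dimension Reduction along Words}\label{sec:flag}

For operators $A_a$, $a\in\Sigma$, and a word $w=a_1\cdots a_m$, let $A_w=A_{a_m}\cdots A_{a_1}$.
The singular values of a compact operator $A$ are denoted by $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$.

\begin{lem}\label{lem:flag}
Let $A_a$, $a\in\Sigma$, be compact operators on a Hilbert space with $\sigma_i(A_a)\le Ki^{-\alpha}$ for all $i$, where $\alpha>0$.
Let $\rho$ be a positive integer and $V_0$ a subspace of finite dimension $v_0$.
Then there are subspaces $V_0\subset V_1\subset\cdots$, with orthogonal projections $P_j$, such that
\[
A_aV_{j-1}\subset V_j,\qquad \dim V_j\le\big(v_0(j+1)+\rho j\big)q^j,
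\]
and, for every word $w$ of length $m\le j$,
\begin{equation}\label{eq:flag}
\|(I-P_j)A_w\|\le(K\rho^{-\alpha})^m\prod_{i=j-m}^{j-1}q^{-\alpha i}.
\end{equation}
\end{lem}

For $m=j=\ell$ the right-hand side is $(K\rho^{-\alpha})^\ell q^{-\alpha\ell(\ell-1)/2}$.
The logarithm of the error is thus quadratic in $\ell$, while that of the dimension is linear.
This is the origin of the square root in our bounds.

A Hilbert--Schmidt operator satisfies $\sigma_i(A)\le\|A\|_{\rm HS}\,i^{-1/2}$, so bounded densities always allow $\alpha=1/2$.
The lemma applies equally to the adjoints $A_a^*$.
We write $V_j'$ for the spaces obtained in that way from $V_0'=\mathbb R\one$.
The spaces $V_j$ approximate forward densities and the spaces $V'_j$ approximate backward value functions. Both constructions below use the two families together.

\section{Markov Chain Abstraction via Positive Quadrature}\label{sec:quad}

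This section relies on Assumption~\ref{asm:bdd} alone.

\subsection{Construction of the Markov Chain}

Define on $L^2(\mu)$ the operators
\[
R_af(\bar s)=\one_{\cS_a}(\bar s)\int_{\cS}\ts(\bar s|s)f(s)\mu(ds),\qquad
R_a^*g(s)=\int_{\cS_a}\ts(\bar s|s)g(\bar s)\mu(d\bar s).
\]
These formulae define bounded functions at every point, and $\|R_a\|_{\rm HS}^2\le M$.
For a probability measure $\nu$ and a nonempty word $w=a_1\cdots a_k$, put
\[
f_{\nu,w}=R_{a_k}\cdots R_{a_2}\Big(\one_{\cS_{a_1}}\int\ts(\cdot|s)\nu(ds)\Big),\qquad
p_\nu(w)=\int f_{\nu,w}\,d\mu,
\]
and let $p_\nu(\emptyset)=1$.
Starting from $\nu$, the next $k$ labels form $w$ with probability $p_\nu(w)$, and $f_{\nu,w}$ is the sub-density of the state reached on this event.

We use the Richter--Tchakaloff theorem \cite{Richter57,BT06}: for any $k$ real $\mu$-integrable functions there is a probability measure with at most $k+1$ atoms that gives each of them the same integral as $\mu$.

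\begin{algo}\label{algo}
Given an integer $\ell\ge1$, put $m=\ell+2$ and $\rho=\lceil4M\rceil$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:flag}, with $K=\sqrt M$ and $\alpha=1/2$, to the $R_a$ with $V_0=\{0\}$ and to the $R_a^*$ with $V'_0=\mathbb R\one$. Form the spaces of everywhere defined functions
\[
F=\sum_aR_aV_\ell,\qquad G=\mathbb R\one+\sum_aR_a^*V'_\ell .
\]
\item Select a probability measure $\omega$ with at most $1+\dim F\cdot\dim G$ atoms such that $\int fg\,d\omega=\int fg\,d\mu$ for all $f\in F$ and $g\in G$.
\item Call \emph{anchors} the Dirac measures $\delta_y$ at the atoms of $\omega$, and the measures $\pi_0(\cdot|\cS_a)$ with $\pi_0(\cS_a)>0$. Each anchor is concentrated on one set $\cS_a$, and has label $a$.
\item The states of $\Mp$ are the pairs $(\nu,w)$ with $\nu$ an anchor, $|w|<m$ and $p_\nu(w)>0$. The label of $(\nu,w)$ is the last letter of $w$, or the label of $\nu$ if $w=\emptyset$. The chain starts in $(\pi_0(\cdot|\cS_a),\emptyset)$ with probability $\pi_0(\cS_a)$.
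\item In state $(\nu,w)$, draw the letter $a$ with probability $p_\nu(wa)/p_\nu(w)$, and stop with the remaining probability. If $|wa|<m$, move to $(\nu,wa)$. If $|wa|=m$, move to $(\delta_y,\emptyset)$ with probability proportional to $\omega(\{y\})f_{\nu,wa}(y)$, and stop if all these weights vanish.
\end{enumerate}
\end{algo}

\subsection{Quantification of the Error}

The chain also approximates the density $\pi_t$ of $s(t)$ with respect to $\mu$.
For $t\ge1$ let $k=\max\{0,\lfloor t/m\rfloor-1\}$ and
\[
\psi_t=\sum_\nu\hat{\mathbb P}\big(\text{the state at time $km$ is }(\nu,\emptyset)\big)\sum_{|w|=t-km}f_{\nu,w}.
\]
Since $t-km<2m$, the functions $\psi_t$ are combinations of a finite family that does not depend on $t$.

\begin{thm}\label{thm:quad}
Under Assumption~\ref{asm:bdd}, the chain of Algorithm~\ref{algo} has at most $225M^2\ell^3q^{3\ell+3}$ states. With
\[
\eta=12M^{3/2}\,2^{-\ell}q^{\,2\ell+3-\ell(\ell-1)/4},
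\]
it satisfies $\dist_N(\Ms,\Mp)\le\eta\lfloor N/m\rfloor$ and $\|\pi_t-\psi_t\|_\infty\le M\eta\lfloor t/m\rfloor$ for all $N,t\ge1$.
\end{thm}

\begin{cor}\label{cor:size}
Fix $q\ge2$. Under Assumption~\ref{asm:bdd}, as $N/\varepsilon\to\infty$,
\[
n(\Ms,N,\varepsilon)\le M^2\exp\Big((6+o(1))\sqrt{\log q\;\log(M^{3/2}N/\varepsilon)}\Big),
\]
uniformly in $M$ and in the process.
\end{cor}

\begin{rem}\label{rem:M}
The constant $M$ can be exponential in the dimension of a model, and a polynomial dependence on it cannot be avoided.
A deterministic cycle through $M$ states, one of which has a label of its own, satisfies Assumption~\ref{asm:bdd} for the uniform measure.
If $N\ge2M$ and $\varepsilon<1/2$, an abstraction must contain, for each phase of the cycle, a state from which the next $M$ labels are correct with probability above $1/2$.
These $M$ states are distinct. \qed
\end{rem}

\begin{rem}
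Suppose that the density depends on an input from a finite set $\mathcal U$ and is at most $M$ for each input.
Treating pairs (input, label) as letters turns Algorithm~\ref{algo} into the construction of a finite Markov decision process.
The bounds on the size and on $\dist_N$ then hold with $q|\mathcal U|$ in place of $q$, simultaneously for all controllers that observe the labels.
Indeed, for a deterministic controller the proof is unchanged, except that sums run only over the words consistent with it. Randomised controllers are mixtures of deterministic ones. \qed
\end{rem}

\noindent\textbf{Example \ref{ex:run} (Continued).}
Corollary~\ref{cor:size} applies with $M=\max\{1,\operatorname{vol}(\cS)\sup\phi\}$.
This includes discontinuous maps $f$ and uniformly distributed noise, for which the density is not Lipschitz in either variable. \qed

\subsection{Computation of the Abstraction}

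For a finite process, Algorithm~\ref{algo} consists of linear algebra.
A general process can first be replaced by a finite one of polynomial size, by sampling as in \cite{Rust97}.

\begin{thm}\label{thm:algo}
Fix $q$ and let Assumption~\ref{asm:bdd} hold.
Suppose that $\pi_0$ has a density at most $M$, that this density and the functions $\ts,L$ can be evaluated, and that $\mu$ can be sampled.
A randomised algorithm returns a chain that satisfies $\dist_N\le\varepsilon$ with probability at least $1-\beta$ and has at most $225M^2\ell^3q^{3\ell+3}$ states, where $\ell$ is the least positive integer with $N\eta\le\varepsilon/2$ in Theorem~\ref{thm:quad}.
The numbers of samples, evaluations, real arithmetic operations and singular value decompositions, and the sizes of the matrices, are polynomial in $M$, $N$, $1/\varepsilon$ and $\log(1/\beta)$.
\end{thm}

\section{Markov Chain Abstraction via Invariant Polytopes}\label{sec:poly}

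Algorithm~\ref{algo} pays for the product of the dimensions of $F$ and $G$, and for storing long words.
Both costs can be removed when the density is bounded below.
We construct a polytope in $V_\ell+V_\ell'$ whose number of vertices is linear in its dimension.
After conditioning on a block of labels of fixed length, each vertex returns to the polytope up to a very small error.
Its convex coordinates then serve as transition probabilities.
The error is small for two reasons, which multiply: little of the density leaves $V_\ell$, and what is discarded is orthogonal to $V'_\ell$.

\begin{thm}\label{thm:poly}
Let $q\ge2$ and let Assumption~\ref{asm:pos} hold.
Put $\alpha=1/2$, or $\alpha=1/2+r/d$ if Assumption~\ref{asm:smooth} holds too.
For each $\zeta>0$ there is $\eta_0\in(0,1)$, depending only on $\zeta,q,M$ (and $d,r$), with the following property.
For every $0<\eta\le\eta_0$ there is a stochastic chain $\Mp$ of size $n$ with
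\[
\log n\le(1+\zeta)\sqrt{\alpha^{-1}\log q\;\log(1/\eta)},
\]
whose first label has the correct distribution, and such that
\begin{equation}\label{eq:rel}
|\hat{\mathbb P}(a\,|\,u)-\mathbb P(a\,|\,u)|\le\eta\,\mathbb P(a\,|\,u)
\end{equation}
for every finite trace $u$ of positive probability and every next label $a$.
Consequently $\dist_N(\Ms,\Mp)\le\eta\sqrt{N/2}$ for all $N$.
\end{thm}

The error in \eqref{eq:rel} is relative, and it holds after every history, however long or unlikely.

\medskip
\noindent\textbf{Example \ref{ex:run} (Continued).}
Read the dynamics modulo one on $[0,1]^d$, and suppose that the periodised noise density is positive and continuously differentiable.
Theorem~\ref{thm:poly} applies with $r=1$ and $\eta=\varepsilon/\sqrt N$, for any measurable $f$.
The exponent $d\log(N/\varepsilon)$ of a grid is replaced by $(1+o(1))\big(\frac d{d+2}\log q\,\log(N/\varepsilon^2)\big)^{1/2}$. \qed

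\section{Lower Bound and Optimal Size}\label{sec:lower}

The process behind the next theorem has nearly independent uniform labels.
With a small amplitude it stores $\ell$ consecutive labels in oscillations of its state density, and compares them with the following $\ell$ labels.
A chain with fewer than $q^\ell$ states cannot reproduce the resulting correlation.

\begin{thm}\label{thm:lower}
Fix $q\ge2$, $d\ge1$, $r\ge0$ and $M>1$, and let $\alpha=1/2+r/d$.
There is a constant $C$ such that for every $\ell\ge2$ some process satisfying Assumptions~\ref{asm:pos} and~\ref{asm:smooth} has $n(\Ms,N,\varepsilon)\ge q^\ell$ whenever
\[
N\ge2\ell+2,\qquad\varepsilon\le1/4,\qquad\varepsilon/\sqrt N\le q^{-\alpha\ell^2}\ell^{-C\ell}.
\]
\end{thm}

Theorems~\ref{thm:poly} and~\ref{thm:lower} combine into the main result of the article.

\begin{thm}\label{thm:sharp}
Fix $q\ge2$, $d\ge1$, $r\ge0$ and $M>1$.
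Let $n^*(N,\varepsilon)$ be the supremum of $n(\Ms,N,\varepsilon)$ over the processes with $q$ labels that satisfy Assumptions~\ref{asm:pos} and~\ref{asm:smooth}.
As $N/\varepsilon^2\to\infty$, subject to $\varepsilon\le1/4$ and $N\ge\log(1/\varepsilon)$,
\[
\log n^*(N,\varepsilon)=(1+o(1))\sqrt{\frac{d}{d+2r}\,\log q\;\log\frac N{\varepsilon^2}}\,.
\]
\end{thm}

Some lower bound on $N$ is needed here, because the tree of all traces is an exact abstraction with $O(q^{N+1})$ states.
The case $r=0$ also shows that Corollary~\ref{cor:size} is optimal for bounded densities, for fixed $M>1$, up to a factor $6+o(1)$ in the exponent.

\section{Application to Probabilistic Invariance and to $\omega$-Regular Specifications}\label{sec:appl}

\subsection{Probabilistic Invariance and the State Distribution}

The two problems of \cite{SA15} correspond to a single label.
Take $\cS$ to be the safe set, or the truncated state space, and stop the process when it leaves.
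The probability of invariance up to time $t$ is then $\int\pi_t\,d\mu$.

\begin{cor}\label{cor:safety}
Let $q=1$ and let Assumption~\ref{asm:bdd} hold.
There is a chain with at most $225M^2\lceil\log_2(12M^{5/2}N/\varepsilon)\rceil^3$ states which, for all $1\le t\le N$, gives the probability of invariance up to time $t$ within $\varepsilon$ and satisfies $\|\pi_t-\psi_t\|_\infty\le\varepsilon$.
\end{cor}

\subsection{Specifications over an Unbounded Horizon}

Over infinite traces the total variation distance between two distinct stationary ergodic processes equals one.
The relative bound \eqref{eq:rel} nevertheless controls all specifications of a given size.

\begin{thm}\label{thm:omega}
Let $q\ge2$, let Assumption~\ref{asm:pos} hold, and suppose that $c_0=\min_a\mu(\cS_a)>0$.
For all $k\ge1$ and $0<\varepsilon\le1/2$ there is a chain with at most $\exp(C\sqrt{\log(k/\varepsilon)})$ states that gives, within $\varepsilon$, the acceptance probability of every deterministic Muller automaton with at most $k$ states.
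The constant $C$ depends only on $q$, $M$ and $c_0$.
\end{thm}

\subsection{Comparison with State-Space Partitioning}

The abstraction of \cite[Section~4]{SA15} has one state for each cell of a partition, and its transition probabilities are averages of the kernel over the cells.
For a labelled process each cell must lie within one set $\cS_a$.
No choice of the cells brings this construction close to the sizes above.

\begin{prop}\label{prop:part}
For each $d$ there are $c>0$ and a process on $[0,1]^d$, with two labels and a polynomial density with values in $[1/2,3/2]$, such that the following holds.
Every partition whose averaged chain satisfies $\dist_{2d}\le\varepsilon$ has at least $c\,\varepsilon^{-d/2}$ cells.
\end{prop}

Partitions do retain information that our abstractions discard.
They locate the concrete state, which is useful for nested PCTL formulae and for state feedback.
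The results of this article concern linear-time properties, state densities and feedback from labels.

\section{Conclusions}

This article has shown that a bounded transition density is enough for a Markov process to admit finite abstractions of size subpolynomial in the horizon and in the inverse precision.
The order $\sqrt{\log(N/\varepsilon)}$ of the exponent is optimal, and its leading constant has been identified for densities that are bounded below.
For a fixed bound on the density, dimension and smoothness enter this constant only through the ratio $d/(d+2r)$.

The results are asymptotic and concern the size of the final chain. The numerical constants have not been optimised, and the construction still takes polynomial time.
Two questions remain open: whether the constant of Theorem~\ref{thm:sharp} persists for densities that may vanish, and whether the factor $M^2$ in Corollary~\ref{cor:size} can be lowered to the factor $M$ of Remark~\ref{rem:M}.

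\begin{thebibliography}{99}

\bibitem{AKLP10} A.~Abate, J.-P. Katoen, J.~Lygeros, and M.~Prandini. Approximate model checking of stochastic hybrid systems. {\em European J. Control}, 16(6):624--641, 2010.

\bibitem{BPP19} B.~Balle, P.~Panangaden, and D.~Precup. Singular value automata and approximate minimization. arXiv:1711.05994, 2017.

\bibitem{BDLMJ25} A.~Banse, G.~Delimpaltadakis, L.~Laurenti, M.~Mazo~Jr., and R.~M. Jungers. Memory-dependent abstractions of stochastic systems through the lens of transfer operators. In {\em HSCC}, 2025. arXiv:2502.04240.

\bibitem{BT06} C.~Bayer and J.~Teichmann. The proof of Tchakaloff's theorem. {\em Proc. Amer. Math. Soc.}, 134:3035--3040, 2006.

\bibitem{CDPP14} P.~Chaput, V.~Danos, P.~Panangaden, and G.~Plotkin. Approximating Markov processes by averaging. {\em J. ACM}, 61(1):5:1--5:45, 2014.

\bibitem{DG25} G.~Delimpaltadakis and G.~Gleizer. An information theory of finite abstractions and their fundamental scalability limits. arXiv:2512.03977, 2025.

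\bibitem{DGJP03} J.~Desharnais, V.~Gupta, R.~Jagadeesan, and P.~Panangaden. Approximating labelled Markov processes. {\em Inform. and Comput.}, 184(1):160--200, 2003.

\bibitem{SA13} S.~Esmaeil Zadeh Soudjani and A.~Abate. Adaptive and sequential gridding procedures for the abstraction and verification of stochastic processes. {\em SIAM J. Appl. Dyn. Syst.}, 12(2):921--956, 2013.

\bibitem{SA15} S.~Esmaeil Zadeh Soudjani and A.~Abate. Quantitative approximation of the probability distribution of a Markov process by formal abstractions. {\em Log. Methods Comput. Sci.}, 11(3:8):1--29, 2015.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell. {\em Random Perturbations of Dynamical Systems}. Springer, 3rd edition, 2012.

\bibitem{Gilbert59} E.~J. Gilbert. On the identifiability problem for functions of finite Markov chains. {\em Ann. Math. Statist.}, 30:688--697, 1959.

\bibitem{HOL22} S.~Hayakawa, H.~Oberhauser, and T.~Lyons. Positively weighted kernel quadrature via subsampling. In {\em NeurIPS}, 2022. arXiv:2107.09597.

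\bibitem{Heller65} A.~Heller. On stochastic processes derived from Markov chains. {\em Ann. Math. Statist.}, 36:1286--1291, 1965.

\bibitem{Kahane} J.-P. Kahane. {\em Some Random Series of Functions}. Cambridge University Press, 2nd edition, 1985.

\bibitem{KM02} W.~S. Kendall and G.~Montana. Small sets and Markov transition densities. {\em Stochastic Process. Appl.}, 99:177--194, 2002.

\bibitem{KM17} I.~Kontoyiannis and S.~P. Meyn. Approximating a diffusion by a finite-state hidden Markov model. {\em Stochastic Process. Appl.}, 127:2482--2507, 2017.

\bibitem{LSAZ22} A.~Lavaei, S.~Soudjani, A.~Abate, and M.~Zamani. Automated verification and synthesis of stochastic hybrid systems: A survey. {\em Automatica}, 146:110617, 2022.

\bibitem{LL12} C.~Litterer and T.~Lyons. High order recombination and an application to cubature on Wiener space. {\em Ann. Appl. Probab.}, 22(4):1301--1327, 2012.

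\bibitem{MKVK26} H.~Mackay, D.~Kim, T.~V. Vu, and T.~Kuwahara. Optimal low-rank compression of quantum dynamics. arXiv:2609.27497, 2026.

\bibitem{Richter57} H.~Richter. Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten. {\em Bl. Deutsch. Ges. Versicherungsmath.}, 3:147--162, 1957.

\bibitem{Rust97} J.~Rust. Using randomization to break the curse of dimensionality. {\em Econometrica}, 65(3):487--516, 1997.

\bibitem{Solan03} E.~Solan. Continuity of the value of competitive Markov decision processes. {\em J. Theoret. Probab.}, 16:831--845, 2003.

\bibitem{TA13} I.~Tkachev and A.~Abate. Formula-free finite abstractions for linear temporal verification of stochastic hybrid systems. In {\em HSCC}, pages 283--292, 2013.

\end{thebibliography}

\appendix
\section{Proof of Statements}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:flag}]
Let $E_j$ be spanned by the first $\rho q^{j-1}$ left singular vectors of each $A_a$ (all of them, if there are fewer).
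Then $E_j\subset E_{j+1}$ and $\dim E_j\le\rho q^j$. Define
\[
V_j=V_0+E_j+\sum_aA_aV_{j-1}.
\]
The spaces increase, by induction.
The bound on their dimension follows from $\dim V_j\le v_0+\rho q^j+q\dim V_{j-1}$.
Since $E_j\subset V_j$, we have $\|(I-P_j)A_a\|\le K(\rho q^{j-1})^{-\alpha}$.
Since $A_aV_{j-1}\subset V_j$, we have $(I-P_j)A_a=(I-P_j)A_a(I-P_{j-1})$.
Applying these two facts $m$ times gives \eqref{eq:flag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
\emph{Size.}
Lemma~\ref{lem:flag} gives $\dim F\le\rho\ell q^{\ell+1}$ and $\dim G\le(\ell+2+\rho\ell)q^{\ell+1}\le2\rho\ell q^{\ell+1}$.
There are at most $1+q+2\rho^2\ell^2q^{2\ell+2}\le3\rho^2\ell^2q^{2\ell+2}$ anchors, and at most $3\ell q^{\ell+1}$ words shorter than $m$.
As $\rho\le5M$, the bound on the size follows.

\emph{One block.}
Let $\delta=2^{-\ell}q^{-\ell(\ell-1)/4}$, which bounds \eqref{eq:flag} for words of length $\ell$ and $j=\ell$.
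Put $\gamma=q^{\ell+1}\sqrt M\delta$, so that $\eta=12M\gamma q^m$.
We may assume $\gamma\le1$. Otherwise $\eta>1$, and the claims are trivial from time $m$ on, while before time $m$ the chain is exact.

Call $g:\cS\to[0,1]$ \emph{admissible} if
\[
g=\sum_{|v|=\ell+1}R_v^*h_v+\sum_{|v|\le\ell+1}c_vR_v^*\one
\]
with measurable $h_v:\cS\to[0,1]$ and real $c_v$.
The second sum lies in $G$.
In each term of the first sum, the $\ell$ innermost operators produce a function within $\delta$ of $V'_\ell$ in $L^2(\mu)$.
The outermost operator satisfies $\|R_a^*h\|_\infty\le\sqrt M\|h\|_2$.
Hence $|g-g_0|\le\gamma$ at every point, for some $g_0\in G$.

Similarly, let $f=f_{\nu,w}$ with $|w|=m$, so that $0\le f\le M$.
We have $\|f_{\nu,a_1}\|_2\le\sqrt M$. The next $\ell$ operators produce a function within $\sqrt M\delta$ of $V_\ell$, and the last satisfies $\|R_ah\|_\infty\le M\|h\|_2$.
Hence $|f-f_0|\le M^{3/2}\delta\le M\gamma$ at every point, for some $f_0\in F$.

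It follows that $|fg-f_0g_0|\le3M\gamma$ everywhere. Since $\omega$ integrates $f_0g_0$ exactly,
\[
\Big|\int fg\,d\omega-\int fg\,d\mu\Big|\le6M\gamma.
\]
Taking $g=\one$ shows that $Z=\int f\,d\omega$ is within $6M\gamma$ of $p_\nu(w)$. If $Z>0$ we deduce
\begin{equation}\label{eq:block}
\Big|\frac{p_\nu(w)}Z\int fg\,d\omega-\int fg\,d\mu\Big|\le12M\gamma .
\end{equation}
If $Z=0$, the word $w$ has probability at most $6M\gamma$.

\emph{Telescoping.}
Let $\mathscr H_k$ be the original process, modified at the times $m,2m,\ldots,km$.
At each of them its state is redrawn among the atoms of $\omega$ by the rule in step 5 of Algorithm~\ref{algo}, using the previous anchor and the labels of the block just completed.
Then $\mathscr H_0=\Ms$, and $\mathscr H_k$ has the same trace distribution as $\Mp$ before time $(k+1)m$.

The processes $\mathscr H_{k-1}$ and $\mathscr H_k$ agree before time $km$.
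Fix their common trace up to time $(k-1)m$, the anchor $\nu$ at that time, and the next block of labels $w\in\Sigma^m$.
For a trace event $E$, let $g(y)$ be the probability of $E$ given these labels, when the original dynamics continue from $s(km)=y$.
This function is admissible.
Continuations that survive $\ell+1$ further steps with labels $v$ contribute $R_v^*h_v$.
Those that stop just after a word $v$ with $|v|\le\ell$ contribute either zero or $R_v^*\one-\sum_aR_{va}^*\one$.

By \eqref{eq:block}, the contributions of $w$ to the conditional probability of $E$ under the two processes differ by at most $12M\gamma$. If $Z=0$ they both lie in $[0,6M\gamma]$.
Summing over $w$ gives $\eta$, and summing over $k\le\lfloor N/m\rfloor$ proves the bound on $\dist_N$.

Finally, $\psi_t$ is the density at time $t$ of $\mathscr H_k$, with $k=\max\{0,\lfloor t/m\rfloor-1\}$.
For $1\le i\le k$ and $z\in\cS$, let $Mg(y)$ be the $(t-im)$-step transition density from $y$ to $z$.
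As $t-im\ge\ell+2$, the function $g$ is admissible with all $c_v=0$.
The same telescoping gives $|\pi_t(z)-\psi_t(z)|\le M\eta k$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:size} and~\ref{cor:safety}]
For $q\ge2$ put $\Lambda=\log_q(12M^{3/2}N/\varepsilon)$ and $\ell=\lceil2\sqrt\Lambda\,\rceil+11$.
Then $\ell^2-9\ell-12\ge4\Lambda$, so $N\eta\le\varepsilon$, and the size is at most $M^2q^{(6+o(1))\sqrt\Lambda}$.
For $q=1$ take $\ell=\lceil\log_2(12M^{5/2}N/\varepsilon)\rceil$, so that $MN\eta\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Draw $y_1,\ldots,y_B$ independently from $\mu$.
Write $\ts(\cdot|y_0)$ for the initial density and $\ts(\bot|y)$ for the probability of stopping from $y$.
Equip $\Sigma\times(\cS\cup\{\bot\})$ with the product of the counting measure and $\mu+\delta_\bot$, which has mass $2q$.
For $0\le i\le B$ define
\[
\Phi_i(y)(a,z)=\ts(y|y_i)\one_{\cS_a}(y)\ts(z|y),\qquad
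D_i=\Big\|\frac1B\sum_{j=1}^B\Phi_i(y_j)-\int\Phi_i(y)\mu(dy)\Big\|_1 .
\]
We have $\|\Phi_i(y)\|_1\le M$ and $\|\Phi_i(y)\|_2^2\le M^3$.
Condition on $y_i$ and replace the term $j=i$ by an independent copy, which changes $D_i$ by at most $2M/B$.
The mean of the resulting norm is at most $\sqrt{2qM^3/B}$ by the Cauchy--Schwarz inequality.
By McDiarmid's inequality, the norm exceeds its mean by $x$ with probability at most $\exp(-Bx^2/2M^2)$.
Let $\xi=\varepsilon/(4N+4)$. A polynomial value of $B$ thus ensures $\max_iD_i\le\xi$ with probability at least $1-\beta$. Assume this event.

Form a chain on $\{1,\ldots,B\}$ with labels $L(y_j)$ and rows $(\ts(y_j|y_i)/B)_j$, where row $0$ is the initial distribution.
Normalise row $0$, and every row whose sum exceeds one. This changes each row by at most $\xi$ in $\ell^1$.
Compare the process that draws its first $k$ states from this chain, and then follows $\Ms$, with the one that draws $k+1$ states from the chain.
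Given the past, the laws of the pair (label at time $k$, state at time $k+1$) differ by at most $2\xi$ in total variation.
Given this pair, the rest of the trace has the same law in both.
Summing over $k=0,\ldots,N$ shows that the sampled chain has $\dist_N\le\varepsilon/2$.

The sampled chain satisfies Assumption~\ref{asm:bdd} for the uniform measure with the same $M$.
Apply Algorithm~\ref{algo} to it.
The spaces $F,G$ come from singular value decompositions of $B\times B$ matrices and matrix products.
The measure $\omega$ is found by Carath\'eodory's elimination, which solves at most $B$ linear systems.
Both $\ell$ and $q^\ell$ are polynomially bounded, so the total cost is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
\emph{Step 1: normalised operators.}
Put $\mu_a=\mu(\cS_a)$.
Labels with $\mu_a=0$ almost surely do not occur after time zero, and the words below, which record labels after time zero, omit them.
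Let $\tilde\mu=\sum_{a:\mu_a>0}\mu(\cdot|\cS_a)$, a measure of mass at most $q$.
Norms and inner products refer to $L^2(\tilde\mu)$ unless indicated. Define
\[
A_af(\bar s)=\one_{\cS_a}(\bar s)\int\ts(\bar s|s)f(s)\tilde\mu(ds).
\]
One transition maps a density $f$ with respect to $\tilde\mu$ to $\sum_a\mu_aA_af$.

We have $\|A_a\|_{\rm HS}\le M\sqrt q$.
Under Assumption~\ref{asm:smooth} with $r\ge1$, replace $\ts(\cdot|s)$ by its Taylor polynomials of degree $r-1$ on $b^d$ equal cubes.
This gives an operator of rank $O(b^d)$ within $O(b^{-r})$ of $A_a$ in the Hilbert--Schmidt norm.
Choosing $b$ maximal with rank at most $i/2$, we find in all cases $\sigma_i(A_a)\le Ki^{-\alpha}$, with $K$ depending only on $q,M,d,r$.

\emph{Step 2: almost positive densities.}
Consider the convex set
\[
\mathcal D=\{f\in L^2(\tilde\mu):\ \ip f\one=1,\ \|f^-\|_1\le1/(2M^2)\},
\]
where $f^-$ is the negative part.
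For $f\in\mathcal D$ we have $1/(2M)\le A_af\le2M$ on $\cS_a$.
So for a word $u$ of length $k\ge1$ ending in $a$,
\begin{equation}\label{eq:pos}
\tfrac12M^{-k}\le A_uf\le2M^k\quad\text{on }\cS_a,\qquad A_uf=0\quad\text{elsewhere}.
\end{equation}
Put $f^u=A_uf/\ip{A_uf}\one$. For $k\ge2$ this is a probability density bounded by $M^2$, so $\|f^u\|\le M$.
Also put $p_f(u)=\mu_{u_1}\cdots\mu_{u_k}\ip{A_uf}\one$, which is linear in $f$.
For $f\in\mathcal D$ these numbers are the prefix probabilities of a law on label sequences, and $p_f(wu)=p_f(w)p_{f^w}(u)$.

Write $p_f(a|u)=p_f(ua)/p_f(u)$. The usual argument for filter stability gives
\begin{equation}\label{eq:forget}
p_f(a|u)\le\big(1+C_Me^{-|u|/M^2}\big)\,p_{f'}(a|u),\qquad f,f'\in\mathcal D,\quad|u|\ge1 .
\end{equation}
To see this, consider the ratio $A_uf/A_uf'$ on the set where it is defined. For $|u|=1$ it lies in $[1/(4M^2),4M^2]$.
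When a letter is appended, each new value is an average of the old ones, with weights at least $M^{-2}$ times the fixed density $f'^u$.
So the infimum does not decrease and the oscillation contracts by $1-M^{-2}$.
Both $p_f(u)/p_{f'}(u)$ and $p_f(ua)/p_{f'}(ua)$ lie between the infimum and the supremum, which proves \eqref{eq:forget}.

\emph{Step 3: a weighted basis.}
Fix an integer $m\ge5$ and put $\theta=\alpha-2/m>0$.
For each possible pair $ab$ of labels at times $0$ and $1$, let $f_{ab}$ be the conditional density of $s(1)$ with respect to $\tilde\mu$. It is bounded by $M^2$, so $\|f_{ab}\|\le M$.
Apply Lemma~\ref{lem:flag} with $\rho=1$ to the $A_a$, with $V_0$ spanned by $\one$ and the $f_{ab}$, and to the $A_a^*$ with $V_0'=\mathbb R\one$.

Let $J\ge m$ and $\ell\ge J+m$. Until $J$ is fixed, constants $C$ depend only on $q,M,d,r,m$.
Put $U_j=V_j$ for $j\le\ell$ and $U_{\ell+1}=V_\ell+V'_\ell$, and let $\Pi$ be the orthogonal projection onto $U_{\ell+1}$.
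Choose orthonormal bases $\mathcal E_J$ of $V_J\ominus\mathbb R\one$ and $\mathcal E_j$ of $U_j\ominus U_{j-1}$ for $J<j\le\ell+1$.
Then $|\mathcal E_j|\le C(j+1)q^j\le Cq^{2j}$.
Introduce the nonincreasing weights
\[
\beta_j=q^{-\theta\max\{0,\,j^2-J^2\}/2},\qquad\text{which satisfy }\ \beta_{j-m}/\beta_j\le q^{\theta mj}\ \text{ for }j\ge m .
\]
We claim that for $|w|=m$, $J\le i\le\ell+1$, and $z\in U_i$ with $\|z\|\le M\beta_i$,
\begin{equation}\label{eq:weighted}
\sum_{j=J+1}^{\ell+1}\frac1{\beta_j}\sum_{e\in\mathcal E_j}|\ip{A_wz}e|\le Cq^{-J}.
\end{equation}
Terms with $j>i+m$ vanish, because then $A_wz\in V_{i+m}\subset U_{j-1}$.
For the other terms $\beta_i\le\beta_{j-m}$.
The basis $\mathcal E_j$ is orthogonal to $V_{j-1}$, and \eqref{eq:flag} gives $\|(I-P_{j-1})A_w\|\le Cq^{-\alpha mj}$.
By the Cauchy--Schwarz inequality the $j$-th term is at most $Cq^jq^{-\alpha mj}q^{\theta mj}=Cq^{-j}$. This proves \eqref{eq:weighted}.

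\emph{Step 4: the polytope.}
Let $\kappa=1/(4\sqrt qM^2)$.
Let $\mathcal K$ be the set of probability densities $h$ with $\|h\|\le M$ and $\|h-P_Jh\|\le\kappa$.
Differences of elements of $P_J\mathcal K$ lie in the span of $\mathcal E_J$.
Choose a finite set $\mathcal C\subset P_J\mathcal K$ that contains the $f_{ab}$ and is a $\kappa/2$-net of $P_J\mathcal K$ for the $\ell^1$ norm of the coordinates in $\mathcal E_J$.
Its size can be bounded in terms of $q,M,J$. The \emph{vertices} are the elements of
\[
\mathcal V=\mathcal C\cup\{g\pm\kappa\beta_je:\ g\in\mathcal C,\ J\le j\le\ell+1,\ e\in\mathcal E_j\}.
\]
Each vertex has integral one and is within $2\kappa$ of a nonnegative function in $L^2$, hence within $2\kappa\sqrt q=1/(2M^2)$ in $L^1$.
Thus $\mathcal V\subset\mathcal D$.

Let $v\in\mathcal V$, $|w|=m$ and $h=v^w$.
By \eqref{eq:pos}, the normalising factor in $h$ is at least $M^{-m}/2$.
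Apply \eqref{eq:weighted} to each of the at most two summands of $v$, and apply \eqref{eq:flag} with $j=J$. This yields
\[
\sum_{j=J+1}^{\ell+1}\frac1{\beta_j}\sum_{e\in\mathcal E_j}|\ip he|\le Cq^{-J},\qquad\|h-P_Jh\|\le Cq^{-\alpha mJ}.
\]
Now fix $J$ so that both bounds are at most $\kappa/2$. This choice does not depend on $\ell$.
Then $h\in\mathcal K$, and for a suitable $g\in\mathcal C$,
\[
\Pi h=g+\sum_{j=J}^{\ell+1}\sum_{e\in\mathcal E_j}c_ee,\qquad\sum_{j=J}^{\ell+1}\sum_{e\in\mathcal E_j}\frac{|c_e|}{\kappa\beta_j}\le1 .
\]
Hence $\Pi h$ is a convex combination of vertices:
\begin{equation}\label{eq:convex}
\Pi v^w=\sum_{v'\in\mathcal V}\lambda(v'|v,w)\,v' .
\end{equation}

\emph{Step 5: the discarded part.}
Let $z=h-\Pi h$.
The operator $A_w$ maps $V_{\ell-m}$ into $V_\ell$.
So only a summand $\pm\kappa\beta_je$ of $v$ with $j>\ell-m$ can contribute to $z$, and $\|z\|\le C\beta_{\ell-m}$.

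Moreover $z$ is orthogonal to $V'_\ell$.
For $|u|\le\ell$ we have $A_u^*\one\in V'_\ell$, so $p_z(u)=0$.
For $|u|=\ell$, inequality \eqref{eq:flag} for the adjoints gives $\|A_uz\|\le K^\ell q^{-\alpha\ell(\ell-1)/2}\|z\|$.
One further operator turns this into a bound in the supremum norm, at the cost of a factor $M\sqrt q$.
Comparing with \eqref{eq:pos}, we obtain $|A_uz|\le\eta_\ell A_uh$ pointwise for $|u|=\ell+1$, where
\[
\eta_\ell=C(KM)^\ell q^{-\alpha\ell(\ell-1)/2}\beta_{\ell-m}=q^{-(\alpha-1/m)\ell^2+O(\ell)} .
\]
The operators preserve positivity, so the pointwise inequality extends to longer words. Therefore
\begin{equation}\label{eq:onestep}
|p_{\Pi h}(u)-p_h(u)|\le\eta_\ell\,p_h(u)\qquad\text{for all words }u .
\end{equation}
We take $\ell$ so large that $\eta_\ell<1/2$.

\emph{Step 6: the chain.}
The states are the possible initial traces $a$ and $ab$, and the pairs $(v,u)$ with $v\in\mathcal V$ and $1\le|u|\le m$.
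Each is labelled by its last letter. There are at most $C\ell q^\ell$ of them.

The chain produces $a$ and then $ab$ with the true probabilities.
From $ab$ it moves to $(f_{ab},c)$ with probability $p_{f_{ab}}(c)$.
From $(v,u)$ with $|u|<m$ it moves to $(v,uc)$ with probability $p_v(c|u)$.
From $(v,w)$ with $|w|=m$ it draws $v'$ from $\lambda(\cdot|v,w)$ and moves to $(v',c)$ with probability $p_{v'}(c)$.

Let $\hat p_v(u)$ be the probability that the chain emits $u$ when it begins a block at the vertex $v$.
Then $\hat p_v(u)=p_v(u)$ for $|u|\le m$, and
$\hat p_v(wu)=p_v(w)\sum_{v'}\lambda(v'|v,w)\hat p_{v'}(u)$ for $|w|=m$.
Induction with \eqref{eq:convex} and \eqref{eq:onestep} gives
\begin{equation}\label{eq:mult}
(1-\eta_\ell)^{|u|}p_v(u)\le\hat p_v(u)\le(1+\eta_\ell)^{|u|}p_v(u).
\end{equation}

Let $H=\lceil M^2\log(1/\eta_\ell)\rceil=O(\ell^2)$.
Write a history as $abu'u''$, where $m$ divides $|u'|$, $|u''|<H+m$, and either $u'$ is empty or $|u''|\ge H$.
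Given the labels $abu'$, the vertex that begins the next block is random. Let $f'\in\mathcal D$ be its conditional mean.
By \eqref{eq:mult} and linearity, $\hat{\mathbb P}(c\,|\,abu'u'')$ is within a factor $\big(\frac{1+\eta_\ell}{1-\eta_\ell}\big)^{H+m}$ of $p_{f'}(c|u'')$.
The true conditional probability is $p_f(c|u'')$ with $f=f_{ab}^{u'}$.
If $u'$ is empty then $f=f'$, and otherwise \eqref{eq:forget} applies.
So for large $\ell$, inequality \eqref{eq:rel} holds with $C\ell^2\eta_\ell$ in place of $\eta$.

As $\eta\to0$, we can achieve $C\ell^2\eta_\ell\le\eta$ with
$\ell=(1+o(1))\big(\log_q(1/\eta)/(\alpha-1/m)\big)^{1/2}$.
Choosing $m$ large in terms of $\zeta$ gives the stated size.

Finally, relative entropy is bounded by the $\chi^2$ divergence, which is at most $\eta^2$ for each conditional law in \eqref{eq:rel}.
The chain rule and Pinsker's inequality give $\dist_N\le\sqrt{N\eta^2/2}$.
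\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Constants depend only on $q,d,r,M$.

\emph{Step 1: the process.}
Let $\Sigma=\{0,\ldots,q-1\}$ and $L(x)=\min\{\lfloor qx_1\rfloor,q-1\}$, and let $\pi_0$ be uniform.
For $0\le i\le2\ell$ put $j(i)=\min\{i,2\ell-i\}$.
To the pairs $(i,u)$ with $u\in\Sigma^{j(i)}$ assign distinct vectors $\xi(i,u)$ of $d$ positive integers, with entries at most $(2\ell+1)\lceil q^{j(i)/d}\rceil$.
This is possible by requiring $\xi_1\equiv i+1$ modulo $2\ell+1$. Define
\[
\varphi_{i,u}(x)=\prod_{k=1}^d\sqrt2\,\sin\big(2\pi q\,\xi_k(i,u)x_k\big),\qquad\chi(x)=b(qx_1)-b(qx_1-1).
\]
Here $b$ is smooth, compactly supported in $(0,1)$, symmetric about $1/2$, and of integral one.
Over every $\cS_a$ the functions $\varphi_{i,u}$ are mutually orthogonal with squared norm $1/q$.
They are also orthogonal there to $\one$ and $\chi$, being odd in $x_1$ about the midpoint of $\cS_a$.

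For $0\le j<\ell$, $a\in\Sigma$ and signs $\epsilon_{ua}=\pm1$, let
\[
F_{j,a}(x,y)=\sum_{u\in\Sigma^j}\epsilon_{ua}\big[\varphi_{j,u}(x)\varphi_{j+1,ua}(y)+\varphi_{2\ell-j-1,ua}(x)\varphi_{2\ell-j,u}(y)\big].
\]
The signs can be chosen so that $\|F_{j,a}\|_\infty\le C\sqrt{\ell q^j}$, by the argument of Salem and Zygmund \cite[Chapter~6]{Kahane}.
Indeed, for any signs the gradient of $F_{j,a}$ is at most $e^{C\ell}$, so it suffices to bound the function on a grid with $e^{C'\ell}$ points.
For random signs, Hoeffding's inequality and a union bound do so.

The frequencies in $F_{j,a}$ are at most $C\ell q^{j/d}$.
By Bernstein's inequality, its derivatives of orders $0,\ldots,r$ are bounded by $C\ell^{r+1/2}q^{\alpha j}$. Set
\[
\ts(y|x)=1+\gamma\Big[\varphi_{0,\emptyset}(y)+\varphi_{2\ell,\emptyset}(x)\chi(y)+\sum_{j=0}^{\ell-1}q^{-\alpha j}F_{j,L(x)}(x,y)\Big],\qquad\gamma=c\,\ell^{-r-2}.
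\]
The bracket has integral zero in $y$.
For small $c>0$, the function $\ts-1$ and its derivatives in $y$ up to order $r$ are at most $1-1/M$ in absolute value.
So Assumptions~\ref{asm:pos} and~\ref{asm:smooth} hold.

\emph{Step 2: a correlation matrix of full rank.}
Consider $2\ell+2$ consecutive states $x_0,\ldots,x_{2\ell+1}$, preceded by a state $x_{-1}$.
Let $u$ be the labels of $x_0,\ldots,x_{\ell-1}$ and $v$ those of $x_\ell,\ldots,x_{2\ell-1}$.
Put $g=\one_{\cS_0}-\one_{\cS_1}$.
Let $X$ be the $q^\ell\times q^\ell$ matrix with entry $g(x_{2\ell+1})$ in position $(u,v)$ and zeros elsewhere. It is a function of the labels, and we set $X=0$ if $\bot$ occurs.
We claim that
\begin{equation}\label{eq:hankel}
\mathbb E[X\,|\,x_{-1}]=\delta W,\qquad\delta=2q^{-2\ell-1}\gamma^{2\ell+2}q^{-\alpha\ell(\ell-1)},
\end{equation}
where $W$ is the permutation matrix of word reversal.

Write $Th(x)=\int\ts(y|x)h(y)dy$, fix $(u,v)$, and compute backwards in time.
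First $Tg=(2\gamma/q)\varphi_{2\ell,\emptyset}$.
By orthogonality, $T\varphi_{i,w}$ is the coefficient of $\varphi_{i,w}(y)$ in $\ts(y|x)$, and $T(\one_{\cS_a}\varphi_{i,w})=q^{-1}T\varphi_{i,w}$.
For $0\le j<\ell$ and $|w|=j$ these coefficients are
\begin{align*}
T\varphi_{2\ell-j,w}(x)&=\gamma q^{-\alpha j}\epsilon_{wL(x)}\,\varphi_{2\ell-j-1,wL(x)}(x),\\
T\varphi_{j+1,wa}(x)&=\gamma q^{-\alpha j}\epsilon_{wa}\,\one_{\cS_a}(x)\varphi_{j,w}(x),
\end{align*}
and $T\varphi_{0,\emptyset}=\gamma$.
The first formula, used $\ell$ times, builds up the reversal of $v$ in the index.
The second, used $\ell$ times, gives zero unless this reversal is $u$.
In that case each sign occurs twice, and collecting the factors gives \eqref{eq:hankel}.

\emph{Step 3: amplification over the horizon.}
Take $B=\lfloor N/(2\ell+2)\rfloor$ consecutive windows of this kind within the times $1,\ldots,N$, with matrices $X_1,\ldots,X_B$.
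Put $Z_k=\sum_{i\le k}(X_i-\delta W)$, and use the Frobenius norm.
By \eqref{eq:hankel}, under $\mathbb P$ this is a martingale with $\mathbb E\|Z_B\|^2\le B$. Also $\|\delta W\|\le1$, so its increments have norm at most $2$ for every trace.

Let $\tau$ be the first $k$ with $\|Z_k\|\ge2\sqrt B$, or $B$ if there is none.
Then $\|Z_\tau\|\le4\sqrt B$ and $\mathbb EZ_\tau=0$, and Doob's inequality gives $\mathbb P(\tau=B)\ge3/4$.
Both $\tau$ and $Z_\tau$ are functions of the trace. So a chain with $\dist_N\le\varepsilon\le1/4$ satisfies
\begin{equation}\label{eq:test}
\|\hat{\mathbb E}Z_\tau\|\le8\varepsilon\sqrt B,\qquad\hat{\mathbb E}\tau\ge B/2 .
\end{equation}

Now $\hat{\mathbb E}Z_\tau=Y-\delta(\hat{\mathbb E}\tau)W$, where $Y=\sum_{i\le B}\hat{\mathbb E}[\one_{\{\tau\ge i\}}X_i]$.
The event $\{\tau\ge i\}$ is determined before the $i$-th window.
Conditioning on the abstract state $z$ in position $\ell-1$ of that window gives
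$Y(u,v)=\sum_zY_1(u,z)Y_2(z,v)$.
Here $Y_2(z,v)$ is an expectation over the next $\ell+2$ steps from $z$, which by homogeneity does not depend on the window.
So the rank of $Y$ is at most the size $n$ of the chain.

If $n<q^\ell$, applying $\hat{\mathbb E}Z_\tau$ to a unit vector in the kernel of $Y$ shows that $\|\hat{\mathbb E}Z_\tau\|\ge\delta\hat{\mathbb E}\tau$.
With \eqref{eq:test} this gives $\varepsilon\ge\delta\sqrt B/16$.
Since $B\ge N/(4\ell+4)$, it follows that $\varepsilon/\sqrt N>q^{-\alpha\ell^2}\ell^{-C\ell}$ for a suitable $C$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\Lambda=\log_q(N/\varepsilon^2)$, and note that $1/(2\alpha)=d/(d+2r)$.
The upper bound is Theorem~\ref{thm:poly} with $\eta=\varepsilon/\sqrt N$.

For the lower bound fix $\zeta\in(0,1)$ and put $\ell=\lfloor(1-\zeta)\sqrt{\Lambda/(2\alpha)}\rfloor$.
For large $\Lambda$ we have $q^{-\alpha\ell^2}\ell^{-C\ell}\ge q^{-\Lambda/2}=\varepsilon/\sqrt N$.
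The condition $N\ge\log(1/\varepsilon)$ gives $\Lambda=O(N)$, so eventually $N\ge2\ell+2$.
Theorem~\ref{thm:lower} yields $\log n^*\ge\ell\log q$, and $\zeta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Take the chain of Theorem~\ref{thm:poly} with $\zeta=1$ and $\eta=c(\varepsilon/k)^3$, where $c=c(q,M,c_0)$ is small. It has the stated size.

\emph{Step 1: the traces of the chain arise from a perturbation of $\Ms$.}
Given the labels before time $t\ge1$, let $g_t\le M$ be the conditional density of $s(t)$ in $\Ms$ with respect to $\mu$.
Let $\varrho_t(a)$ be the ratio of the conditional probabilities of the label $a$ in $\Mp$ and in $\Ms$.
Consider the process on $\cS$ with initial law $\pi_0$ and history-dependent transition density
\[
\ts(\bar s|s)+g_t(\bar s)\big(\varrho_t(L(\bar s))-1\big).
\]
The added term has integral zero and is at most $M\eta$ in absolute value.
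Suppose that the conditional law of the state at time $t-1$, given the labels so far, is the same as in $\Ms$.
Then the next state has conditional density $g_t(\bar s)\varrho_t(L(\bar s))$.
So the next label is distributed as in $\Mp$, and given that label the state is again distributed as in $\Ms$.
By induction, the perturbed process has the trace distribution of $\Mp$.

\emph{Step 2: regeneration.}
In both processes, realise each transition by drawing from $\mu$ with probability $\beta=1/(2M)$, and from the residual density otherwise.
The residual densities have ratio within $1\pm2M^2\eta$.
Cut the trace just before each draw from $\mu$.
In both processes the blocks have geometric lengths with parameter $\beta$, and the laws of the initial block differ by $O(\eta)$.
In $\Ms$ the later blocks are independent and identically distributed.
Given the past, the probability that a perturbed block equals a word of length $l$ is between $(1-2M^2\eta)^l$ and $(1+2M^2\eta)^l$ times the original one.

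Fix an automaton with at most $k$ states. Let $Q(i,j)$ be the probability that a later block of $\Ms$ drives it from $i$ to $j$.
If $Q(i,j)>0$, some nonempty word of length at most $k$ leads from $i$ to $j$, and therefore $Q(i,j)\ge(\beta c_0)^k$.
Choose $H=O(k+\log(1/\eta))$ with $(1-\beta)^H\le\eta(\beta c_0)^k$, and treat blocks longer than $H$ separately.
We find that, after any past, the perturbed probability of moving from $i$ to $j$ lies within $(1\pm\xi)Q(i,j)$, where $\xi=O(H\eta)$.

\emph{Step 3: acceptance.}
In both processes every label has conditional probability bounded below after time zero.
So the run almost surely enters a bottom strongly connected component of the automaton and visits all its states infinitely often.
Acceptance is thus a reachability event for the sequence of automaton states at the ends of blocks.

We finish with the perturbation argument used in \cite{Solan03}.
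For each $i$, the distributions within $(1\pm\xi)Q(i,\cdot)$ form a polytope, and these polytopes define a finite Markov decision process.
Its extreme reachability probabilities are attained by stationary policies, that is, by stochastic matrices with entries within $(1\pm\xi)Q(i,j)$.
By the forest formula \cite[Chapter~6, Lemma~3.3]{FW}, an absorption probability of a chain with at most $k$ states is a ratio of two sums of products, each of at most $k$ transition probabilities.
It therefore changes by a factor at most $\big(\frac{1+\xi}{1-\xi}\big)^k$.
The total error is $O\big(k\eta(k+\log(1/\eta))\big)$, which is at most $\varepsilon$ for small $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:part}]
Let $\varphi_i(x)=\sqrt{12}\,(x_i-1/2)$ and choose distinct $\lambda_1,\ldots,\lambda_d\in(0,1/(6d)]$. Set
\[
\ts(y|x)=1+\sum_{i=1}^d\lambda_i\varphi_i(x)\varphi_i(y).
\]
Let $\pi_0$ be uniform, and let the label indicate membership of $\mathcal A=\{x:\sum_ix_i\ge d/2\}$.
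Put $D=\operatorname{diag}(\lambda_i)$ and $b_i=\int_{\mathcal A}\varphi_i>0$.

For a partition with $n$ cells, let $\Pi$ be the operator that averages over cells, and let $\Gamma$ be the Gram matrix of the $\Pi\varphi_i$.
The probability of being in $\mathcal A$ at both times $0$ and $k\ge1$ is $1/4+e_k$ for the process and $1/4+\hat e_k$ for the averaged chain, where
\[
e_k=b^{\mathsf T}D^kb,\qquad\hat e_k=b^{\mathsf T}D(\Gamma D)^{k-1}b .
\]
By hypothesis $|e_k-\hat e_k|\le\varepsilon$ for $k\le2d$.

Let $z^d+\sum_{j<d}\hat c_jz^j$ be the characteristic polynomial of $\Gamma D$.
The Cayley--Hamilton theorem gives $\sum_{j<d}\hat e_{k+j}\hat c_j=-\hat e_{k+d}$ for $k=1,\ldots,d$.
The coefficients for $D$ solve the same system with $e$ in place of $\hat e$.
The matrix $(e_{k+j})$ equals $V\operatorname{diag}(\lambda_ib_i^2)V^{\mathsf T}$ for an invertible Vandermonde matrix $V$, so it is invertible.
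For small $\varepsilon$, the coefficients of the two polynomials therefore differ by $O(\varepsilon)$.
In particular $\operatorname{tr}((I-\Gamma)D)=O(\varepsilon)$. The diagonal entries of $I-\Gamma$ are nonnegative, so
\[
12\int\|x-\Pi x\|^2dx=\operatorname{tr}(I-\Gamma)=O(\varepsilon).
\]
The function $\Pi x$ takes at most $n$ values.
For a small $c'=c'(d)$, the balls of radius $c'n^{-1/d}$ around them cover at most half of the cube.
So the integral is at least $c'^2n^{-2/d}/2$, and $n\ge c\,\varepsilon^{-d/2}$.
Decreasing $c$ covers the remaining values of $\varepsilon$.
\end{proof}

\section{List of Symbols}

\noindent
\begin{tabular}{ll}
$\Ms$, $\Mp$ & labelled Markov process and its finite abstraction\\
$\cS$, $\mu$, $\ts$ & state space, reference probability measure, transition density\\
$\Sigma$, $q$, $L$, $\cS_a$ & set of labels, its size, labelling, states with label $a$\\
$M$, $d$, $r$ & bound on the density, dimension, number of derivatives\\
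$N$, $\varepsilon$, $\dist_N$ & horizon, precision, total variation distance between traces\\
$n(\Ms,N,\varepsilon)$, $n^*(N,\varepsilon)$ & least size of an abstraction, and its worst case\\
$R_a$, $A_a$ & forward operator for the label $a$, and its normalised version\\
$\alpha$ & decay exponent of the singular values\\
$V_j$, $V'_j$ & forward and backward spaces of Lemma~\ref{lem:flag}\\
$\ell$, $m$ & depth of the construction, length of a block of labels\\
$\omega$, $\mathcal V$ & quadrature measure, set of vertices\\
$\pi_t$, $\psi_t$ & state density at time $t$, and its approximation
\end{tabular}

\end{document}
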